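\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Paouris' inequality by the second moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Paouris' inequality in its general form:
if $X$ is a log-concave random vector in $\R^n$ and $p\geq1$, then
\[
(\E|X|^p)^{1/p}\leq C\Big(\E|X|+\sup_{|z|=1}(\E|\langle z,X\rangle|^p)^{1/p}\Big).
\]
The argument rests on one application of the Pr\'ekopa--Leindler inequality
and the computation of a Gaussian second moment. It uses no concentration
inequality, comparison of Gaussian processes, or transport of measure.
\end{abstract}

\section{Introduction}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm
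and scalar product on $\R^n$. A random vector $X$ in $\R^n$ is
\emph{log-concave} if its law $\mu$ satisfies
\[
\mu(\lambda K+(1-\lambda)L)\geq\mu(K)^{\lambda}\mu(L)^{1-\lambda}
\]
whenever $K,L$ are compact and $0<\lambda<1$. It is \emph{isotropic} if
$\E X=0$ and its covariance is the identity matrix. Paouris \cite{Pa}
discovered the following large deviation estimate.

\begin{theorem}\label{thm:tail}
For some absolute constant $c$, every isotropic log-concave random vector
$X$ in $\R^n$ satisfies
\[
\PP\big(|X|\geq ct\sqrt n\big)\leq e^{-t\sqrt n}\qquad\text{for all }t\geq1.
\]
\end{theorem}

We need two classical facts about a log-concave vector $X$. The first is the
Pr\'ekopa--Leindler inequality \cite{Le,Pr}: if $u,v,w\geq0$ are bounded Borel
functions on $\R^n$, then
\begin{equation}\label{eq:PL}
w\Big(\frac{x+y}2\Big)^2\geq u(x)v(y)\ \text{ for all }x,y
\quad\Longrightarrow\quad
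\big(\E w(X)\big)^2\geq\E u(X)\,\E v(X).
\end{equation}
(This is the usual statement for Lebesgue measure, applied to $uf,vf,wf$,
where $f$ is the log-concave density which $X$ has on the affine hull of its
support \cite{Bo1,Bo2}.) The second is Borell's lemma \cite{Bo1}, see also
\cite[Theorem~2.4.6]{BGVV}: for every seminorm $N$, all moments of $N(X)$
are finite and
\begin{equation}\label{eq:Borell}
(\E N(X)^q)^{1/q}\leq\kappa\,\frac qp\,(\E N(X)^p)^{1/p},
\qquad 1\leq p\leq q,
\end{equation}
with an absolute constant $\kappa$. Its short standard proof is recalled at
the end of the note.

The weak moments of $X$ are the numbers
\[
\sigma_p(X)=\sup_{|z|=1}(\E|\langle z,X\rangle|^p)^{1/p}.
\]
Our aim is a simple proof of the general form of Paouris' inequality.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all log-concave random
vectors $X$ in $\R^n$ and all $p\geq1$,
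\[
(\E|X|^p)^{1/p}\leq C\big(\E|X|+\sigma_p(X)\big).
\]
\end{theorem}

This statement is implicit in \cite{Pa} and was formulated in \cite{ALLPT}.
Each of $\E|X|$ and $\sigma_p(X)$ is at most the left-hand side, so the two
sides are comparable. Theorem~\ref{thm:tail} follows at once. For isotropic
$X$ we have $\E|X|\leq\sqrt n$ and, by \eqref{eq:Borell},
$\sigma_p(X)\leq\kappa p$. Markov's inequality with $p=t\sqrt n$ then gives
the claim with $c=eC(1+\kappa)$.

Several proofs are known. Paouris used $L_p$-centroid bodies and Dvoretzky's
theorem. Adamczak, Lata{\l}a, Litvak, Oleszkiewicz, Pajor and
Tomczak-Jaegermann \cite{ALLOPT} gave a much shorter proof of
Theorem~\ref{thm:main}. They find a direction with small $p$-th moment in
each marginal of dimension about $p$, and conclude by Gordon's minimax
theorem and Gaussian concentration. Lee and Vempala \cite{LV} derived
Theorem~\ref{thm:tail} by stochastic localization. Recently Zhang \cite{Zh}
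proved a stronger result than Theorem~\ref{thm:main}, valid for every
seminorm and with coefficient $1$ in front of the first moment. His proof
combines displacement convexity of relative entropy with a comparison of
optimal couplings under constraints on mutual information. The argument
below is confined to the Euclidean norm and gives a worse constant than
\cite{ALLOPT} or \cite{Zh}. What it offers is simplicity.

Here is the idea. Let $G$ be a standard Gaussian vector. Split the mass of $X$
by the random weight $\exp(\langle G,x\rangle-|x|^2/2)$, which has mean $1$
at each point $x$, and let $F_A(G)$ be the weighted mass of a set $A$. Its
mean is $\PP(X\in A)$. If $A$ is far from the origin, then taking midpoints
between $A$ and the bulk of the distribution shows that $F_A(G)$ has a very
small moment of order $1/2$. Its second moment is an explicit function of
$\langle X,X'\rangle$, where $X'$ is an independent copy of $X$. Given $X'$,
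this is a linear functional of $X$, so the weak moments control it.
H\"older's inequality bounds the first moment by these two.

The ingredients have a history. The weights are those of Eldan's stochastic
localization \cite{El}; such Gaussian tilts are used without stochastic
calculus in \cite{Br,BM} for the slicing problem and small-ball estimates.
Applying the Pr\'ekopa--Leindler inequality with a quadratic weight goes back
to Maurey \cite{Ma}. The second moment formula is the standard one for
Gaussian mixtures in hypothesis testing \cite{IS}. Interpolation between the
tail and the bulk underlies Borell's lemma and, in entropic form, the proof in
\cite{Zh}. To our knowledge their combination in Lemma~\ref{lem:key}, and the
resulting proof, are new.

\section{Proof of Theorem \ref{thm:main}}

We may suppose that $\E X=0$. Indeed, $Y=X-\E X$ is log-concave, and
\[
(\E|X|^p)^{1/p}\leq(\E|Y|^p)^{1/p}+\E|X|,\qquad
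\E|Y|\leq2\E|X|,\qquad \sigma_p(Y)\leq2\sigma_p(X),
\]
so passing from $Y$ to $X$ only replaces $C$ by $2C+1$. Throughout, $X'$ is
an independent copy of $X$.

\begin{lemma}\label{lem:key}
Let $X$ be a centered log-concave random vector, let $r>0$, and let $A$ be a
bounded Borel subset of $\{x:|x|\geq r\}$. Then
\[
\PP(X\in A)^3\leq e^{\E|X|^2-r^2/6}\;
\E\big[e^{\langle X,X'\rangle}\one_A(X)\one_A(X')\big].
\]
\end{lemma}

\begin{proof}
Put $\delta=e^{\E|X|^2-r^2/6}$ and, for $\theta\in\R^n$,
\[
k_\theta(x)=e^{\langle\theta,x\rangle-|x|^2/2},\qquad
F(\theta)=\E k_\theta(X),\qquad
F_A(\theta)=\E\big[k_\theta(X)\one_A(X)\big].
\]
We have $|x+y|^2/4\leq|x|^2/3+|y|^2$, the difference being $|x-3y|^2/12$.
Hence for all $x,y$,
\[
k_\theta\Big(\frac{x+y}2\Big)^2
\geq e^{\langle\theta,x\rangle-|x|^2/3}\,e^{\langle\theta,y\rangle-|y|^2}
\geq e^{r^2/6}\,k_\theta(x)\one_A(x)\,e^{\langle\theta,y\rangle-|y|^2}.
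\]
By \eqref{eq:PL}, and then by Jensen's inequality and $\E X=0$,
\begin{equation}\label{eq:pointwise}
F(\theta)^2\geq e^{r^2/6}F_A(\theta)\,\E e^{\langle\theta,X\rangle-|X|^2}
\geq F_A(\theta)/\delta.
\end{equation}

Let $G$ be a standard Gaussian vector in $\R^n$. The formula
$\E e^{\langle G,x\rangle}=e^{|x|^2/2}$ gives $\E k_G(x)=1$ and
$\E k_G(x)k_G(x')=e^{\langle x,x'\rangle}$. By Fubini's theorem,
$\E F(G)=1$, $\E F_A(G)=\PP(X\in A)$ and
\[
\E F_A(G)^2=\E\big[e^{\langle X,X'\rangle}\one_A(X)\one_A(X')\big].
\]
Finally, $F_A\leq\delta^{1/3}F^{2/3}F_A^{2/3}$ by \eqref{eq:pointwise}, so
H\"older's inequality yields
\[
\big(\E F_A(G)\big)^3\leq\delta\,\big(\E F(G)\big)^2\,\E F_A(G)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shell}
Let $X$ be a centered log-concave random vector and let $q\geq1$. If $r>0$
satisfies $r\geq5(\E|X|^2)^{1/2}$ and $r\geq100\,\sigma_q(X)$, then
\[
\PP(r\leq|X|\leq2r)\leq e^{-q/144}.
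\]
\end{lemma}

\begin{proof}
The statement is invariant under scaling $X$ and $r$ together, so we may take
$4r^2=q$. Then $\E|X|^2-r^2/6\leq q/100-q/24$. Let
$A=\{x:r\leq|x|\leq2r\}$ and
\[
\xi=\frac{\langle X,X'\rangle}{4r^2}\,\one_A(X)\one_A(X').
\]
Conditioning on $X'$ shows that
$(\E|\xi|^q)^{1/q}\leq\sigma_q(X)/(2r)\leq1/200$. Since $|\xi|\leq1$, we have
$e^\xi\leq1+2|\xi|$, and the triangle inequality in $L_q$ gives
\[
\E\big[e^{\langle X,X'\rangle}\one_A(X)\one_A(X')\big]
\leq\E e^{q\xi}\leq(1+1/100)^q\leq e^{q/100}.
\]
By Lemma~\ref{lem:key}, $\PP(X\in A)^3\leq e^{q/50-q/24}\leq e^{-q/48}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be centered and not almost surely zero, and put
\[
R=10\kappa\,\E|X|+28800\kappa\,\sigma_p(X).
\]
For an integer $k\geq1$ take $r=2^{k-1}R$ and $q=144\cdot2^kp$. By
\eqref{eq:Borell},
\[
5(\E|X|^2)^{1/2}\leq10\kappa\,\E|X|\leq r,\qquad
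100\,\sigma_q(X)\leq14400\cdot2^k\kappa\,\sigma_p(X)\leq r.
\]
Thus Lemma~\ref{lem:shell} applies, and since $2^k\geq2k$,
\[
\PP\big(2^{k-1}R\leq|X|\leq2^kR\big)\leq e^{-2^kp}\leq4^{-kp}.
\]
Summing over these shells,
\[
\E|X|^p\leq R^p+\sum_{k\geq1}(2^kR)^p\,4^{-kp}\leq2R^p.
\]
Therefore $(\E|X|^p)^{1/p}\leq2R$, as required.
\end{proof}

\noindent{\bf Remark.} For completeness we recall the proof of
\eqref{eq:Borell}. Let $a>0$ satisfy $\PP(N(X)>a)\leq e^{-2p}$. For $s>1$, the
triangle inequality gives
\[
\tfrac2{s+1}\{N>sa\}+\tfrac{s-1}{s+1}\{N\leq a\}\subset\{N>a\}.
\]
By log-concavity and inner regularity,
\[
\PP(N(X)>sa)\leq\Big(\frac{e^{-2p}}{1-e^{-2p}}\Big)^{(s+1)/2}\leq e^{-p(s-1)/2}.
\]
So $N(X)$ is stochastically dominated by $a(1+2Z/p)$, where $Z$ is a standard
exponential variable. All its moments are therefore finite, and
$(\E N(X)^q)^{1/q}\leq a(1+2q/p)\leq3aq/p$. By Markov's inequality any
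$a>e^2(\E N(X)^p)^{1/p}$ is admissible, which proves \eqref{eq:Borell} with
$\kappa=3e^2$.

\end{document}
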